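\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}

\begin{document}
\title{Thurston obstructions for finite subdivision rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The subject of this paper is the problem, posed by Cannon, Floyd and Parry in \cite{fsr}, of determining which finite subdivision rules are conformal. A finite subdivision rule $\cR$ is a finite set of instructions for cutting polygons, its tile types, into smaller polygons of the same types. Applied repeatedly to a tiled surface $X$, it produces a sequence of tilings $\cR^n(X)$. The rule is \emph{conformal} if the combinatorial moduli of rings with respect to these tilings satisfy the axioms of Cannon's combinatorial Riemann mapping theorem \cite{C}. As is usual in this problem, all of our rules have bounded valence and mesh approaching 0.

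The answer is known for rules which come from maps of the sphere. If $\cR$ preserves orientation and its subdivision complex is a 2-sphere, then its subdivision map is a Thurston map, and $\cR$ is conformal exactly when this map is equivalent to a rational map \cite{CFKP,expi}. For hyperbolic orbifolds, Thurston's theorem \cite{DH} says that this happens exactly when no invariant multicurve has multiplier at least one. Cannon, Floyd, Parry and Pilgrim introduced nearly Euclidean Thurston maps \cite{CFPP} in order to understand these obstructions and their bearing on conformality. For Thurston maps the question is decidable \cite{BBY,FPP}.

In general the subdivision complex is not a surface, because any number of tile sides may share an edge type. There are then no multicurves and no finite-dimensional Teichm\"uller space on which to iterate. Conformality is known to follow from dihedral symmetry \cite{fsr}, from rotational symmetry when there is one tile type \cite{expii}, and from an invariant partial conformal structure \cite{expi}. It is also enough to bound the moduli of finitely many test rings \cite{fsr}, but this must be done at infinitely many levels. To our knowledge no counterpart of Thurston's theorem has been available.

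We prove one. In place of an invariant multicurve we use an invariant family of curves in the tile types, no two of which cross. Its \emph{multiplier} is the exponential growth rate of its combinatorial modulus, and the family is an \emph{obstruction} if the multiplier is at least one. In place of the flexible Latt\`es maps we have the \emph{flexible} tile types. These can be drawn in the plane so that all subtiles are obtained by similarities which preserve the horizontal direction. The main result, Theorem~\ref{thm:main}, is that \emph{a finite subdivision rule fails to be conformal if and only if it has an obstruction which avoids the flexible tile types}. No symmetry, orientability or irreducibility is assumed.

Our obstructions are infinite objects. We do not reduce their multipliers to eigenvalues of matrices, and so we do not reprove the finiteness in Thurston's theorem. However, the absence of an obstruction can always be verified at a finite level. It follows that \emph{there is an algorithm which halts exactly on the conformal rules} (Theorem~\ref{thm:algorithm}). This plays the role which D.~Thurston's positive characterization \cite{T} plays for hyperbolic rational maps.

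The proof draws on several known ideas. The inequality in Lemma~\ref{lemma:scales} is a form of the submultiplicativity used by Bourdon and Kleiner \cite{BK}. Working at a scale of greatest degeneration, where wide curve families cannot cross, is a method of Kahn \cite{K}. The closest earlier work is by Ha\"issinsky and Pilgrim. They related Thurston multipliers to combinatorial moduli \cite{HP1}, and they used noncrossing curves to study maps of the sphere which attain a conformal dimension greater than 2 \cite{HP2}. We have no metric attaining the dimension, and we must also treat multiplier exactly one. For this we construct curve families whose moduli are unbounded along some levels and also bounded below along all levels. A proof of Cannon's conjecture by a modulus argument was recently announced in \cite{O}. It concerns group actions, and nothing here depends on it.

Section~\ref{sec:defns} contains definitions and the basic inequalities for moduli. Section~\ref{sec:obstructions} defines obstructions and states the main theorem.

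Section~\ref{sec:degeneration} constructs an obstruction for every rule which is not conformal. One consequence is that conformality need only be checked in the interiors of the tile types.

Sections~\ref{sec:coordinates} and \ref{sec:lines} prove the converse. The first finds invariant conformal coordinates for a conformal rule. The second shows that an obstruction for such a rule gives an invariant line field, and hence a flexible tile type.

Section~\ref{sec:test} turns the main theorem into a finite test.

\section{Definitions and moduli}\label{sec:defns}

A finite subdivision rule $\cR$ consists of a finite 2-complex $S_\cR$, a subdivision $\cR(S_\cR)$, and a cellular map $\cR(S_\cR)\to S_\cR$ which is a homeomorphism on each open cell. Each 2-cell of $S_\cR$ is the image of a polygon, called a \emph{tile type}. An \emph{$\cR$-complex} is a union $X$ of closed 2-cells with a cellular map to $S_\cR$ which is a homeomorphism on each open cell. Pulling back gives subdivisions $\cR^n(X)$, whose closed 2-cells are the \emph{tiles of level $n$}. See \cite{fsr} for details. We assume throughout that the valences of $\cR^n(S_\cR)$ are bounded and that the diameters of its tiles tend to 0.

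A tile $s$ of type $t$ has a characteristic map $\iota_s\colon t\to s$. This map respects subdivisions and takes the interior $t^\circ$ homeomorphically to the open tile $s^\circ$. We call $\iota_s(A)$ the \emph{copy} in $s$ of a set or curve $A$ in $t^\circ$. A set of tile types is \emph{closed} if it contains the types of all subtiles of its members.

An \emph{$\cR$-surface} is an $\cR$-complex which is a closed surface, not necessarily connected. We give it any compatible metric. The disjoint union of the doubles of the tile types is an $\cR$-surface $X_0$, and we regard the tile types as subsets of $X_0$. The rule $\cR$ is \emph{conformal} if the subdivisions of every $\cR$-surface are conformal.

A \emph{curve} is a continuous map from a compact interval, taken up to reparametrization. Let $\Gamma$ be a family of curves in an $\cR$-surface $X$. A nonnegative function $\rho$ on the tiles of level $n$ is \emph{admissible} for $\Gamma$ if $\sum_{s\cap\gamma\ne\emptyset}\rho(s)\ge1$ for all $\gamma\in\Gamma$. We set
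\[
\md_n\Gamma=\min\Big\{\sum_s\rho(s)^2:\rho\text{ is admissible for }\Gamma\Big\}.
\]
This is subadditive in $\Gamma$. Now let $\mu$ be a probability measure on curves or on continua in $X$. The \emph{load} $\eta(s)$ of a tile $s$ is the probability of meeting $s$. The \emph{energy} of $\mu$ at level $n$ is $E_n(\mu)=\sum_s\eta(s)^2$, summed over the tiles of level $n$.

\begin{lemma}\label{lemma:duality}
\begin{enumerate}
\item If a $\mu$-random curve has a subcurve in $\Gamma$ with probability at least $p$, then $\md_n\Gamma\ge p^2/E_n(\mu)$.
\item If $\Gamma\ne\emptyset$, then there is a finitely supported probability measure $\mu$ on $\Gamma$ with $E_n(\mu)=1/\md_n\Gamma$.
\item If every curve in $\Gamma$ meets every curve in $\Gamma'$, then $\md_n\Gamma\cdot\md_n\Gamma'\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\rho$ is admissible, then $p\le\langle\rho,\eta\rangle\le\|\rho\|\,\|\eta\|$. This gives statement 1. For statement 2, associate to each $\gamma\in\Gamma$ the indicator function $1_\gamma$ of the set of tiles which it meets. Let $\eta$ be the point of least norm in the convex hull of these finitely many functions. It is the load of a finitely supported measure. Since $\langle\eta,1_\gamma\rangle\ge\|\eta\|^2$ for all $\gamma$, the function $\eta/\|\eta\|^2$ is admissible, and so equality holds in statement 1. For statement 3, take such loads $\eta$ and $\eta'$ for the two families. Then $1\le\langle\eta,\eta'\rangle\le\|\eta\|\,\|\eta'\|$.
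\end{proof}

For a ring (closed annulus) $R$ in $X$, let $\Gamma(R)$ be the family of curves in $R$ which join its ends. We use the following two known results.

\begin{thm}\label{thm:known}
Let $X$ be an $\cR$-surface.
\begin{enumerate}
\item \cite{rich,fsr} $X$ is conformal if and only if the sequence $\md_n\Gamma(R)$ is bounded for every ring $R$ in $X$.
\item \cite{C} If $X$ is conformal and homeomorphic to the sphere, then $X$ can be identified with $\widehat\bC$ so that the following holds for some $C$. For every ring $R$, the classical modulus of $\Gamma(R)$ is within a factor $C$ of $\md_n\Gamma(R)$ for all large $n$.
\end{enumerate}
\end{thm}

The reciprocal of $\md_n\Gamma(R)$ is one of Cannon's two approximate moduli, and bounded valence makes the two comparable. So the condition in statement 1 follows from Cannon's Axiom I and implies Axiom 0, which is shown in \cite{fsr} to imply conformality.

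We call a tile type $t$ \emph{conformal} if, for every compact $A\subseteq t^\circ$ and every $\delta>0$, the curves in $A$ with diameter at least $\delta$ have bounded moduli. By covering $A$ with finitely many small disks surrounded by rings, we see that this is the condition of statement 1 for rings in $t^\circ$.

Next we localize. Let $s$ be a tile of level $k$ in $X$. Its \emph{star} $\St(s)$ is the union of the tiles of level $k$ which meet $s$, and $\St^2(s)$ is the union of those which meet $\St(s)$. Let $F(s)$ be the union of the tiles of level $k$ disjoint from $s$. Let $\cE(s)$ be the family of curves in the interior of $\St^2(s)$ which meet both $s$ and $F(s)$. A curve which starts in $s$ and stops on first reaching $F(s)$ lies in $\St(s)$ and belongs to $\cE(s)$.

The \emph{pattern} of $s$ is the isomorphism class of the $\cR$-complex $\St^2(s)$ with $s$ marked. By bounded valence, there is a bound $K$ on the number of tiles in $\St^2(s)$, and there are only finitely many patterns in the subdivisions of $X$. Since the mesh approaches 0, there is then an integer $J\ge1$ such that the star of a tile of level at least $k+J$ never meets both $s$ and $F(s)$. The number $\md_{k+n}\cE(s)$ depends only on $n$ and the pattern. We set
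\[
W_n=\max\{\md_{k+n}\cE(s): k\ge0,\ s\text{ a tile of level }k\}.
\]

\begin{lemma}\label{lemma:scales}
Let $\Gamma$ be a family of curves, none of which lies in the star of a tile of level $k$. Suppose that for each tile $s$ of level $k$, the subcurves of members of $\Gamma$ which belong to $\cE(s)$ have modulus at most $w$ at level $k+n$. (This always holds with $w=W_n$.) Then
\[
E_k(\mu)\le KwE_{k+n}(\mu)
\]
for every probability measure $\mu$ on $\Gamma$, and $\md_{k+n}\Gamma\le Kw\md_k\Gamma$.
\end{lemma}
\begin{proof}
Choose $\rho_s$ admissible for these subcurves, supported on the tiles $u\subseteq\St^2(s)$ of level $k+n$, with $\|\rho_s\|^2\le w$. Every member of $\Gamma$ which meets $s$ has a subcurve in $\cE(s)$. Hence
\[
\eta(s)^2\le\Big(\sum_u\rho_s(u)\eta(u)\Big)^2\le w\sum_{u\subseteq\St^2(s)}\eta(u)^2.
\]
Each $u$ occurs for at most $K$ tiles $s$, so summing gives the first inequality. The second follows from Lemma~\ref{lemma:duality}.
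\end{proof}

\begin{lemma}\label{lemma:W}
$X$ is conformal if and only if the sequence $W_n$ is bounded.
\end{lemma}
\begin{proof}
If $W_n$ is bounded, apply Lemma~\ref{lemma:scales} to $\Gamma(R)$ with $k$ large and fixed. Conversely, suppose that $X$ is conformal. A tile $s$ is covered by finitely many disks, each surrounded by a ring inside a larger disk disjoint from $F(s)$. Every curve in $\cE(s)$ joins the ends of one of these rings. So $\cE(s)$ has bounded moduli, and there are only finitely many patterns.
\end{proof}

\begin{lemma}\label{lemma:limit}
Let $\mu_i$ be probability measures on curves or continua of diameter at least $\delta>0$, converging weakly to $\mu$. Suppose that $\limsup_iE_k(\mu_i)\le C$ for all large $k$. Then $E_k(\mu)$ is bounded, and $\mu$-almost no curve or continuum lies in the 1-skeleton of a subdivision of $X$.
\end{lemma}
\begin{proof}
Meeting the interior of $\St(s)$ is an open condition. So the loads satisfy $\eta(s)\le\liminf_i\sum_{s'\subseteq\St(s)}\eta_i(s')$, which gives $E_k(\mu)\le K^2C$ for large $k$. A nondegenerate continuum in a 1-skeleton contains an edge of some level, and there are countably many edges. If a given edge were contained with probability $p>0$, then $E_k(\mu)$ would be at least $p^2$ times the number of tiles of level $k$ meeting that edge. This number is unbounded.
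\end{proof}

\section{Obstructions}\label{sec:obstructions}

A \emph{quadrilateral} is a closed disk $Q$ in the interior of a tile type $t$, with its boundary divided into four sides. It is \emph{cellular} if it and its sides are subcomplexes of some $\cR^n(t)$. The two pairs of opposite sides are the two \emph{directions} of $Q$. A curve \emph{traverses} $Q$ in a direction if it has a subcurve in $Q$ which joins the two sides of that pair and misses the other two. Two curves \emph{cross} if they traverse some quadrilateral in different directions.

\begin{defn}\label{def:obstruction}
An \emph{invariant lamination} for $\cR$ is a set $\Lambda$ of nonconstant curves in the interiors of the tile types, called \emph{leaves}, with the following properties.
\begin{enumerate}
\item Every nonconstant subcurve of a leaf is a leaf.
\item If a leaf $\gamma$ lies in an open tile $s^\circ$ of $\cR(t)$, then $\iota_s^{-1}\circ\gamma$ is a leaf.
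\item No leaf crosses itself or another leaf.
\end{enumerate}
Let $\Lambda_\delta$ be the set of leaves with diameter at least $\delta$. The \emph{multiplier} of $\Lambda$ is
\[
\lambda(\Lambda)=\sup_{\delta>0}\ \limsup_{n\to\infty}\,(\md_n\Lambda_\delta)^{1/n}.
\]
We call $\Lambda$ an \emph{obstruction} if $\lambda(\Lambda)\ge1$.
\end{defn}

Leaves are allowed to touch one another.

\begin{defn}\label{def:flexible}
A closed set $\cF$ of tile types is \emph{flexible} if there are continuous maps $h_t\colon t\to\bC$ for $t\in\cF$, injective on $t^\circ$, with the following property. For every tile $s$ of $\cR(t)$, of type $t'$, we have $h_t\circ\iota_s=g_s\circ h_{t'}$, where $g_s(z)=az+b$ or $g_s(z)=a\bar z+b$ with $a$ real and nonzero. A tile type is \emph{flexible} if it belongs to such a set.
\end{defn}

\begin{lemma}\label{lemma:flexible}
Every flexible tile type is conformal.
\end{lemma}
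\begin{proof}
The images under $h_t$ of the open tiles of level $n$ are disjoint, and they are similar to finitely many bounded domains. So the numbers $\rho(s)=\diam h_t(s)$ have bounded sum of squares. For curves of diameter at least $\delta$ in a compact subset of $t^\circ$, a fixed multiple of $\rho$ is admissible.
\end{proof}

We can now state the main theorem. Its proof occupies the next three sections.

\begin{thm}\label{thm:main}
Let $\cR$ be a finite subdivision rule with bounded valence and mesh approaching $0$. Then $\cR$ fails to be conformal if and only if it has an obstruction with no leaf in a flexible tile type. In particular, a rule without flexible tile types is conformal if and only if it has no obstruction.
\end{thm}

\begin{ex}
Divide a square into $p\ge2$ columns and $q\ge2$ rows. The horizontal curves form an invariant lamination. At level $n$ there are $q^n$ rows of $p^n$ tiles, so the multiplier is $q/p$. If $q>p$, this is an obstruction and the rule is not conformal. If $q=p$, it is again an obstruction, but the square is flexible and the rule is conformal. So the exception in Theorem~\ref{thm:main} is needed. In the latter case the family of all curves also has multiplier one, which shows that it is the noncrossing condition, and not the growth rate alone, which carries the information.
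\end{ex}

Suppose that the subdivision map of $\cR$ is a Thurston map with hyperbolic orbifold. By the results quoted in the introduction, $\cR$ then has an obstruction as in Theorem~\ref{thm:main} exactly when this map has a Thurston obstruction.

\section{Degenerating moduli}\label{sec:degeneration}

Throughout this section $X$ is an $\cR$-surface which is not conformal. We construct an obstruction as a limit of random curves.

By Lemma~\ref{lemma:W}, there are integers $N_1<N_2<\cdots$ such that $W_{N_i}\to\infty$ and $W_n\le W_{N_i}$ for all $n\le N_i$. Since there are finitely many patterns, we may assume that a single tile $s_0$, of level $k_0$, attains all of the maxima $W_{N_i}$. Set $n_i=k_0+N_i$.

Call a curve \emph{generic} for level $n$ if it misses the vertices of that level, has its endpoints in open tiles, and meets the edges only finitely many times, crossing each time. Let $\gamma\in\cE(s_0)$. Any two tiles of level $n_i$ which meet $\gamma$ are joined by a sequence of distinct such tiles in which consecutive ones share an edge. So we can replace $\gamma$ by a curve in $\cE(s_0)$ which is generic for level $n_i$, meets only tiles which $\gamma$ meets, and stays in each of them for a single interval of time. By Lemma~\ref{lemma:duality}, there is a finitely supported probability measure $\mu_i$ on curves of this kind with
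\begin{equation}\label{eq:fine}
E_{n_i}(\mu_i)\le1/W_{N_i}.
\end{equation}
Lemma~\ref{lemma:scales} and the choice of $N_i$ now give
\begin{equation}\label{eq:coarse}
E_k(\mu_i)\le KW_{n_i-k}/W_{N_i}\le K\qquad\text{for }k_0+J\le k\le n_i.
\end{equation}

Let $Q$ be a quadrilateral in a tile type $t$. We call a direction of $Q$ \emph{wide} if there is a tile $a$ of type $t$, of any level in $X$, such that
\[
\limsup_{i\to\infty}\mu_i\{\gamma:\gamma\text{ traverses the copy of }Q\text{ in }a\text{ in this direction}\}>0.
\]
The next lemma is the heart of the construction. It compares copies of $Q$ at different levels.

\begin{lemma}\label{lemma:wide}
No quadrilateral is wide in both directions. No quadrilateral in a conformal tile type is wide in either direction.
\end{lemma}
\begin{proof}
Consider a wide direction of $Q$, and let $\Gamma$ be the family of curves in $Q$ which join its two sides. There are a tile $a$, of level $l$, and $p>0$ such that the probability above is at least $p$ for infinitely many $i$. For these $i$ and all $n$, Lemma~\ref{lemma:duality} gives
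\[
\md_n\Gamma\ge p^2/E_{l+n}(\mu_i).
\]
We use this twice. Taking $n=n_i-l$ and using \eqref{eq:fine}, we see that $\md_n\Gamma$ is unbounded. This proves the second assertion. Fixing $n\ge k_0+J$, letting $i\to\infty$ and using \eqref{eq:coarse}, we see that $\md_n\Gamma\ge p^2/K$ for every such $n$.

If both directions were wide, then one of the two families would have unbounded moduli and the other would have moduli bounded below at all large levels. This contradicts statement 3 of Lemma~\ref{lemma:duality}.
\end{proof}

We give the space of curves in $X$ the uniform metric modulo reparametrization. It is complete and separable. A set of curves is precompact if for every $\epsilon>0$ its members can be cut into a bounded number of subcurves of diameter less than $\epsilon$. This is the Arzel\`a--Ascoli theorem in the form used by Aizenman and Burchard \cite{AB}.

\begin{lemma}\label{lemma:tight}
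A subsequence of the measures $\mu_i$ converges weakly.
\end{lemma}
\begin{proof}
Let $s$ be a tile of level $k$, where $k_0\le k\le n_i-J$. Let $c_s(\gamma)$ be the largest number of subcurves of $\gamma$ which belong to $\cE(s)$ and have nonoverlapping parameter intervals. Suppose that $\gamma$ is in the support of $\mu_i$. A tile of level $n_i$ contains none of these subcurves, and $\gamma$ visits it during a single interval, so it meets at most two of them. If $\rho$ is optimal for $\cE(s)$ at level $n_i$, it follows that $c_s(\gamma)\le2\sum_{u\cap\gamma\ne\em; ptyset}\rho(u)$. Hence
\[
\int c_s\,d\mu_i\le2\big(W_{n_i-k}E_{n_i}(\mu_i)\big)^{1/2}\le2.
\]

Starting in a tile $s$ of level $k$, follow $\gamma$ until it reaches $F(s)$, and repeat. This cuts $\gamma$ into at most $1+\sum_sc_s(\gamma)$ subcurves, each contained in a star of level $k$. For each $k\ge k_0$, the expected number of pieces is therefore bounded independently of $i$. (The finitely many $i$ with $n_i<k+J$ do no harm.) By Markov's inequality, for every $\epsilon>0$ there are numbers $A_k$ such that, with $\mu_i$-probability at least $1-\epsilon$, the number of pieces is at most $A_k$ for all $k\ge k_0$. So the measures are tight, and Prokhorov's theorem applies.
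\end{proof}

\begin{thm}\label{thm:existence}
If some $\cR$-surface is not conformal, then $\cR$ has an obstruction $\Lambda$ with no leaf in a conformal tile type. Moreover, $\inf_n\md_n\Lambda_\delta>0$ for some $\delta>0$.
\end{thm}
\begin{proof}
Let $\mu$ be a limit given by Lemma~\ref{lemma:tight}. Let $\Lambda$ consist of all curves $\iota_a^{-1}\circ\beta$, where $a$ is a tile of any level in $X$ and $\beta$ is a nonconstant subcurve, lying in $a^\circ$, of a curve in the support of $\mu$. The first two conditions of Definition~\ref{def:obstruction} hold.

Suppose that a leaf traverses a quadrilateral $Q$. By the Schoenflies theorem, there are coordinates near $Q$ in which $Q=[-1,1]^2$. Let $Q_\epsilon=[-1+\epsilon,1-\epsilon]^2$. If $\epsilon$ is small, then every curve close enough to the leaf traverses $Q_\epsilon$ in the same direction. The leaf comes from a tile $a$ and a curve $\gamma$ in the support of $\mu$. So every curve in some open neighborhood $\cU$ of $\gamma$ traverses the copy of $Q_\epsilon$ in $a$. Along our subsequence, $\liminf\mu_i(\cU)\ge\mu(\cU)>0$. Thus this direction of $Q_\epsilon$ is wide for all small $\epsilon$.

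Lemma~\ref{lemma:wide} now shows that leaves do not cross. Every leaf traverses some quadrilateral, so the same lemma shows that no leaf lies in a conformal tile type.

Finally, \eqref{eq:coarse} and Lemma~\ref{lemma:limit} show that $E_n(\mu)$ is bounded and that $\mu$-almost every curve has a nonconstant subcurve in an open tile of level 0. So there are such a tile $a$ and a number $\delta>0$ such that, with probability $p>0$, the curve contains the copy in $a$ of a member of $\Lambda_\delta$. By Lemma~\ref{lemma:duality}, $\md_n\Lambda_\delta\ge p^2/E_n(\mu)$ for all $n$.
\end{proof}

Since an obstruction has at least one leaf, we obtain a consequence which does not mention obstructions. Degeneration cannot be confined to edges and vertices.

\begin{cor}\label{cor:tiles}
$\cR$ is conformal if and only if every tile type is conformal. In particular, $\cR$ is conformal if and only if $X_0$ is conformal.
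\end{cor}

\section{Invariant coordinates}\label{sec:coordinates}

In each tile type $t$ choose a closed topological disk in $t^\circ$, and call it the \emph{core} of $t$. Its copy in a tile $s$ is the core of $s$. Statement 3 of the next lemma is obtained by the method of Sullivan \cite{S} and Tukia \cite{Tu}.

\begin{lemma}\label{lemma:coordinates}
Suppose that $\cR$ is conformal. Then each tile type $t$ can be identified with a closed Jordan domain in $\bC$ so that the following hold.
\begin{enumerate}
\item There is $c>0$ such that the core of every tile $s$ of every $\cR^n(t)$ has area at least $c(\diam s)^2$.
\item Almost every point of $t$ lies in the cores of tiles of infinitely many levels.
\item For every tile $s$ of every $\cR^n(t)$, the map $\iota_s$ is conformal or anticonformal on the interior of its domain.
\end{enumerate}
\end{lemma}
\begin{proof}
Use Theorem~\ref{thm:known} to identify the double of $t$ with $\widehat\bC$, with $\infty\notin t$. The maps $\iota_s$ preserve the combinatorial moduli of rings, up to a shift of level. So do the isomorphisms between sets $\St^2(s)$ with the same pattern, for rings in their interiors. All of these maps therefore change the classical moduli of rings by a bounded factor. By the ring definition of quasiconformality \cite{LV}, they are uniformly quasiconformal on interiors, possibly reversing orientation.

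For all but finitely many tiles $s$ in the tile types, $\St^2(s)$ does not contain $\infty$. Choose one such tile for each pattern which occurs. The uniformly quasiconformal embeddings of a fixed domain in $\bC$ form a compact family modulo similarities. Applying this to the interiors of the chosen sets $\St^2(s)$ gives statement 1.

Let $B$ be the set of points which lie in no core of level greater than $m$. Every point of $B$ lies in arbitrarily small tiles whose cores miss $B$. By statement 1, $B$ has no density points. This gives statement 2. In particular, the edges of all levels have area 0.

For almost every $x\in t$, let $s_n$ be the tile of level $n$ containing $x$, and let $\kappa_n(x)$ be the image of the standard conformal structure under the derivative of $\iota_{s_n}$ at $\iota_{s_n}^{-1}(x)$. The conformal structures on the tangent plane at $x$ form a hyperbolic plane, in which the points $\kappa_n(x)$ stay within a uniform distance of the standard structure. Let $\kappa(x)$ be their asymptotic center, the unique minimizer of $\kappa\mapsto\limsup_nd(\kappa,\kappa_n(x))$. Then $\kappa$ is bounded and measurable. If $s$ is a tile of level 1, then $D\iota_s$ is an isometry of hyperbolic planes taking $\kappa_n(y)$ to $\kappa_{n+1}(\iota_s(y))$. So it takes $\kappa(y)$ to $\kappa(\iota_s(y))$.

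By the measurable Riemann mapping theorem, a quasiconformal change of coordinate in each copy of $\bC$ makes $\kappa$ standard. This gives statement 3. The proofs of statements 1 and 2 remain valid in the new coordinates.
\end{proof}

\section{Line fields}\label{sec:lines}

In this section $\cR$ is conformal, and we use the coordinates of Lemma~\ref{lemma:coordinates}. We say that a curve \emph{$\epsilon$-follows} a segment $[x,y]$ if its distance from the segment is always less than $\epsilon|x-y|$, and its initial and terminal points are at distance less than $\epsilon|x-y|$ from $x$ and $y$.

\begin{lemma}\label{lemma:cellular}
For every $\theta>0$ there is $\epsilon>0$ with the following property. Let $I$ and $I'$ be segments of length $r$ with a common midpoint $z$, whose lines meet at an angle of at least $\theta$. Suppose that the disk of radius $r$ about $z$ lies in $t^\circ$. Then there is a cellular quadrilateral which is traversed in one direction by every curve which $\epsilon$-follows $I$, and in the other direction by every curve which $\epsilon$-follows $I'$.
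\end{lemma}
\begin{proof}
Let $P$ be the parallelogram whose midlines are the middle halves of $I$ and $I'$, and prolong its sides slightly. The boundaries of the tiles of a fine subdivision which meet a prolonged side have connected union. So they contain a simple edge path which closely follows that side. The paths for opposite sides are disjoint, and the paths for adjacent sides meet. Shorten one opposite pair to minimal arcs joining the other two paths. With subarcs of those two paths, these form a simple closed curve close to $\partial P$ which winds once about $z$. It bounds a cellular quadrilateral $Q$.

If $\epsilon$ is small in terms of $\theta$, then a curve which $\epsilon$-follows $I$ begins and ends outside $Q$, passes near $z$, and misses two opposite sides of $Q$. So it meets both of the other sides. A minimal subcurve joining them passes near $z$, and hence lies in $Q$. The same holds for $I'$.
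\end{proof}

We formulate the next theorem for a sequence of curve families, because Section~\ref{sec:test} needs that form. Fix $k_0\ge0$ and $\delta>0$. Let $\Gamma_1,\Gamma_2,\dots$ be families of curves in $X_0$ with diameter at least $\delta$. Call a direction of a quadrilateral $Q\subseteq t^\circ$ \emph{used} if there is a tile $a$ of type $t$ and level at least $k_0$ such that, for infinitely many $i$, some curve in $\Gamma_i$ traverses the copy of $Q$ in $a$ in this direction.

\begin{thm}\label{thm:lines}
Suppose that $\cR$ is conformal and that $\inf_i\md_{n_i}\Gamma_i>0$ for some sequence $n_i\to\infty$. Suppose that no cellular quadrilateral is used in both directions. Then some cellular quadrilateral in a flexible tile type has a used direction.
\end{thm}
\begin{proof}
Call a segment in $t^\circ$ \emph{$\epsilon$-used} if there is a tile $a$ of type $t$ and level at least $k_0$ such that, for infinitely many $i$, some curve in $\Gamma_i$ contains the copy in $a$ of a curve which $\epsilon$-follows the segment. Call a unit vector $v$ \emph{free} at $x\in t^\circ$ if, for every $\epsilon>0$, the segment $[x,x+rv]$ is $\epsilon$-used for all sufficiently small rational $r>0$.

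A given curve $\epsilon$-follows an open set of segments. So the free pairs $(x,v)$ form a Borel set, and the set $G$ of points which have a free vector is analytic, hence measurable. By statement 3 of Lemma~\ref{lemma:coordinates}, we have the following invariance.
\begin{equation}\label{eq:free}
\parbox{.85\textwidth}{If $v$ is free at a point $\iota_s(y)$ of an open tile $s^\circ$ of $\cR^n(t)$, then the unit vector in the direction of $(D\iota_s)^{-1}v$ is free at $y$.}
\end{equation}

We first show that $G$ has positive area. Suppose that it has area 0. Choose finitely supported probability measures $\mu_i$ on $\Gamma_i$ with $E_{n_i}(\mu_i)$ bounded. By Lemmas~\ref{lemma:scales} and \ref{lemma:W}, the energies $E_k(\mu_i)$ are uniformly bounded for all large $k$ and all $i$ with $n_i\ge k$. The continua in $X_0$ form a compact space in the Hausdorff metric. Pass to a subsequence along which the $\mu_i$, viewed as measures on continua, converge to a measure $\mu$. By Lemma~\ref{lemma:limit}, $E_k(\mu)$ is bounded, and there is an open tile $a^\circ$ of level $k_0$ which the random continuum meets with positive probability.

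Let $t$ be the type of $a$, and let $L\subseteq t^\circ$ be the part of the continuum in $a^\circ$, transported by $\iota_a^{-1}$. For an open set $U\subseteq t^\circ$, the length of $L\cap U$ satisfies
\[
\cH^1(L\cap U)\le\liminf_{n\to\infty}\sum\{\diam s: s\text{ has level }n,\ s\subseteq U,\ s\cap L\ne\emptyset\}.
\]
By the Cauchy--Schwarz inequality, statement 1 of Lemma~\ref{lemma:coordinates} and Fatou's lemma, the expectation of the right side is at most $C(\area U)^{1/2}$, with $C$ independent of $U$. Take $U=t^\circ$, and then let $U$ run through neighborhoods of $G\cap t^\circ$ with areas tending to 0. We find a continuum in the support of $\mu$ for which
\[
0<\cH^1(L)<\infty\qquad\text{and}\qquad\cH^1(L\cap G)=0.
\]
This continuum is a Hausdorff limit of curves $\gamma_i\in\Gamma_i$.

A plane continuum of finite length has an approximate tangent line at $\cH^1$-almost every point \cite[Chapter 3]{F}. This applies locally to $L$, since the union of a small circle and the part of $L$ inside it is a continuum. Moreover, $L$ has length at least $r$ in every small disk of radius $r$ centered on $L$, so an approximate tangent is a true tangent. Choose a point $x\in L\setminus G$ with a tangent line, and a small closed disk about $x$ in which $L$ lies in two narrow opposite sectors.

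For large $i$, the curve $\gamma_i$ contains the copy of a curve $\beta_i$ in this disk which runs from a point tending to $x$ to the boundary circle. After passing to a subsequence, the terminal points converge to a point in one of the sectors. Let $v$ be the unit tangent vector pointing into that sector. Given $\epsilon>0$, let $r$ be so small that $L$ is within $\epsilon r/10$ of its tangent line in the disk of radius $r$ about $x$. If $i$ is large, then after its last visit to the circle of radius $\epsilon r/2$ about $x$, the curve $\beta_i$ stays near $L$ and cannot change sectors. So from that visit until it next reaches the circle of radius $r$, it $\epsilon$-follows $[x,x+rv]$. Hence $v$ is free at $x$, a contradiction.

Next we show that at almost every point of $G$ all free vectors are parallel. Otherwise there is a set of positive area at whose points two free vectors span lines meeting at an angle of at least $2\theta$, for some $\theta>0$. Take $\epsilon$ from Lemma~\ref{lemma:cellular}, and approximate the free vectors from a countable dense set. We obtain unit vectors $v$ and $v'$ whose lines meet at an angle of at least $\theta$, a number $r_0>0$, and a set $A$ of positive area with the following property. For all $x\in A$ and rational $r<r_0$, both $[x,x+rv]$ and $[x,x+rv']$ are $\epsilon/2$-used.

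Let $z$ be a density point of $A$. For small $r$, the set $A$ has points within $\epsilon r/2$ of $z-rv/2$ and of $z-rv'/2$. So the segments of length $r$ centered at $z$ in the directions $v$ and $v'$ are both $\epsilon$-used. By Lemma~\ref{lemma:cellular}, a cellular quadrilateral is used in both directions, contrary to assumption.

Thus the free vectors define a measurable line field $\ell$ almost everywhere on $G$. We finish by magnifying it, as in McMullen's treatment of invariant line fields \cite{M}. Choose a density point $x$ of $G$ at which $\ell$ is approximately continuous and which lies in the cores of infinitely many tiles $s_j$. We may assume that these tiles have the same type $t_*$. Let $r_j$ be the norm of $D\iota_{s_j}$ at the point $\iota_{s_j}^{-1}(x)$, which lies in the core of $t_*$. By the Koebe distortion theorem, $r_j\to0$, and a subsequence of the maps $(\iota_{s_j}-x)/r_j$ converges locally uniformly to a conformal or anticonformal embedding $h\colon t_*^\circ\to\bC$.

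Let $B\subseteq t_*^\circ$ be compact. Then $\iota_{s_j}(B)$ lies in a disk about $x$ with radius comparable to $r_j$, and the Jacobian of $\iota_{s_j}$ on $B$ is comparable to $r_j^2$. So for every $\epsilon>0$, outside a subset of $B$ whose area tends to 0, the point $\iota_{s_j}(y)$ lies in $G$ and its line is within $\epsilon$ of $\ell(x)$. By \eqref{eq:free}, $G$ has full measure in $t_*$, and $Dh$ takes $\ell$ to the constant line field $\ell(x)$. Rotate $h$ to make this horizontal.

Choose a tile $u\subseteq t_*^\circ$, and let $\cF$ be the closed set of all types of tiles contained in $u$. For each $t\in\cF$ choose a tile $s\subseteq u$ of type $t$, and set $h_t=h\circ\iota_s$. By \eqref{eq:free}, $G$ has full measure in $t$ and $h_t$ takes $\ell$ to the horizontal line field. In these coordinates, the characteristic map of every subtile is conformal or anticonformal and preserves the horizontal direction. Its complex derivative is therefore real, and hence constant. So $\cF$ is flexible. Its members contain points with free vectors, and Lemma~\ref{lemma:cellular} provides a cellular quadrilateral in one of them with a used direction.
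\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\cR$ is not conformal, apply Theorem~\ref{thm:existence} and Lemma~\ref{lemma:flexible}. Now let $\cR$ be conformal, and let $\Lambda$ be an obstruction. We must find a leaf in a flexible tile type.

Say that a curve in $X_0$ is \emph{carried at level $k$} if each of its nonconstant subcurves in an open tile of level $k$ is the copy of a leaf. Such a curve is also carried at all deeper levels, and leaves are carried at level 0. Let $w_n$ be the maximum, over all $k$ and all tiles $s$ of level $k$, of the modulus at level $k+n$ of the curves in $\cE(s)$ which are carried at level $k$. This modulus depends only on $n$ and the pattern of $s$.

For each $\delta$ and all large $k$, Lemma~\ref{lemma:scales} gives $\md_{k+n}\Lambda_\delta\le Kw_n\md_k\Lambda_\delta$. Hence $1\le\lambda(\Lambda)\le(Kw_n)^{1/n}$, and so $w_n\ge1/K$ for all $n\ge1$. One tile $s$, of level $k_0$, attains the maximum for infinitely many $n$. Let every $\Gamma_i$ be the family of curves in $\cE(s)$ which are carried at level $k_0$. A used direction of a quadrilateral is then traversed by a leaf. Leaves do not cross, so Theorem~\ref{thm:lines} applies and gives a leaf in a flexible tile type.
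\end{proof}

The next corollary treats rules which contain a smaller rule already known to be conformal. It shows that the way in which the smaller rule subdivides the interiors of its tiles is irrelevant.

\begin{cor}\label{cor:holes}
Let $\cC$ be a closed set of conformal tile types, and suppose that every tile type contains a tile, of some level, with type in $\cC$. Let $Z$ be what remains of the tile types not in $\cC$ after deleting all open tiles with type in $\cC$. Then $\cR$ is conformal if and only if, for every $\delta>0$, the moduli of the family of curves in $Z$ with diameter at least $\delta$ tend to $0$.
\end{cor}
\begin{proof}
If $\cR$ is not conformal, then the leaves given by Theorem~\ref{thm:existence} lie in $Z$, and their moduli do not tend to 0. If $\cR$ is conformal, choose the cores inside open tiles with type in $\cC$. By Lemma~\ref{lemma:coordinates}, the compact set $Z$ has area 0. So the sum of $(\diam s)^2$ over the tiles $s$ of level $n$ which meet $Z$ tends to 0. A fixed multiple of $\diam s$ on these tiles is admissible.
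\end{proof}

For example, divide a square into nine squares. Give the outer eight the type of the original, and give the middle one a type from any conformal rule with compatible edges. Then $Z$ is the Sierpi\'nski carpet, the moduli are at most a constant times $(8/9)^n$, and the resulting rule is conformal.

\section{A finite test}\label{sec:test}

We now work in $X_0$, with its constants $K$ and $J$. The pattern of a tile determines the patterns of its subtiles. So we can list all patterns by subdividing until no new one appears, and we can then compute $K$ and $J$.

Let $\cC$ be a set of tile types. A \emph{choice of depth $n$} forbids one direction of each quadrilateral which is cellular in $\cR^n(t)$ when $t\notin\cC$, and forbids both directions when $t\in\cC$. There are finitely many such choices. Fix one, and let $s$ be a tile of level $k$. A curve in $\cE(s)$ is \emph{legal} if it is generic for level $k+n$ and satisfies the following condition. Whenever $a$ is a tile of type $t$ and level $k+j$, with $0\le j\le n$, and $Q$ is cellular in $\cR^{n-j}(t)$, the curve does not traverse the copy of $Q$ in $a$ in a forbidden direction. Let $m_n(\cC)$ be the maximum, over all patterns and all choices of depth $n$, of the modulus at level $k+n$ of the legal curves.

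The number $m_n(\cC)$ can be computed exactly. A generic curve determines a walk in the dual graph. A finite automaton can read this walk while remembering the tiles visited and, for each copy of a quadrilateral containing the current tile, the side through which it was entered. So we can list the sets of tiles met by legal curves. The modulus is then the value of a quadratic program with rational data.

\begin{thm}\label{thm:test}
Let $\cC$ be a set of conformal tile types.
\begin{enumerate}
\item If $\cR$ is not conformal, then $m_n(\cC)\ge1/K$ for all $n\ge J$.
\item If $\cR$ is conformal and $\cC$ contains every flexible tile type, then $m_n(\cC)\to0$.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose that $\cR$ is not conformal. By Corollary~\ref{cor:tiles}, we may take $X=X_0$ in Section~\ref{sec:degeneration}. By Lemma~\ref{lemma:wide}, there is a choice of depth $n$ which forbids only directions which are not wide. Legality involves finitely many copies of quadrilaterals, so a $\mu_i$-random curve is legal with probability tending to 1. Lemma~\ref{lemma:duality} and \eqref{eq:coarse}, with $k=k_0+n$, give statement 1.

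Suppose that statement 2 fails. Then there are a tile $s$, of level $k_0$, and choices of depths tending to infinity whose families $\Gamma_i$ of legal curves in $\cE(s)$ have moduli bounded below. There are countably many cellular quadrilaterals. So we may pass to a subsequence along which the forbidden directions of each one are eventually constant. A direction which is eventually forbidden is not used. Hence no cellular quadrilateral is used in both directions, and none in a flexible tile type is used at all. This contradicts Theorem~\ref{thm:lines}.
\end{proof}

For a rule without flexible tile types we take $\cC=\emptyset$, and the rule is conformal exactly when $m_n(\emptyset)<1/K$ for some $n\ge J$. To treat all rules, we must be able to verify that flexible tile types are conformal. We use neighbor maps in the sense of Bandt and Graf \cite{BG}.

\begin{lemma}\label{lemma:list}
There is a procedure which, given $\cR$, lists only conformal tile types and eventually lists every flexible tile type.
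\end{lemma}
\begin{proof}
Let $\cF$ be a closed set of tile types, and let $j$ and $n$ be positive integers. In this proof we consider only tiles in members $t$ of $\cF$ whose levels are multiples of $j$. We form stars inside $t$, and we let patterns record which cells lie in $\partial t$. The finitely many patterns can again be listed.

We introduce finitely many unknowns: a number $A_t>0$ for each $t\in\cF$, a similarity $g_u$ of $\bC$ for each tile $u$ of $\cR^j(t)$, and a similarity $g(Y,u)$ for each pattern $Y$ and each of its tiles $u$. Let $g_t$ be the identity, and define $g_u$ for deeper tiles by composing along the ancestors of $u$. Let $r_u$ be the ratio of $g_u$, let $t(u)$ be the type of $u$, and let $D$ be the closed unit disk. We impose three conditions.
\begin{enumerate}
\item For the tiles $u$ of $\cR^j(t)$, we have $g_u(D)\subseteq D$, $r_u\le1/2$, and $\sum_ur_u^2A_{t(u)}\le A_t$.
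\item If $s$ has pattern $Y$ and $u$ is a tile of $\St^2(s)$, then $g_s^{-1}g_u=g(Y,u)$.
\item Suppose that $\St^2(s)\subseteq t^\circ$, and that $u\subseteq s$ and $u'\subseteq F(s)\cap\St^2(s)$ are tiles $jn$ levels deeper than $s$. Then $g_u(D)\cap g_{u'}(D)=\emptyset$.
\end{enumerate}
By induction on the level, condition 2 amounts to finitely many equations, relating the unknowns for each pattern to those for the patterns of its subtiles. Given condition 2, condition 3 depends only on the pattern of $s$. So we have a finite system of real polynomial equations and inequalities, and Tarski's algorithm decides whether it has a solution. The procedure runs through all $\cF$, $j$ and $n$, and lists the members of $\cF$ when there is a solution.

Suppose that there is a solution. Define $h(x)$ to be the common point of the disks $g_u(D)$, as $u$ runs through a nested sequence of tiles containing $x$. Conditions 1 and 2 make $h$ well defined and continuous. Curves of diameter at least $\delta$ in a compact subset of $t^\circ$ have subcurves in $\cE(s)$ for one of finitely many tiles $s$ as in condition 3. So their images under $h$ have diameters bounded below, and a fixed multiple of $r_u$ is admissible. By condition 1, $\sum r_u^2$ is bounded over all levels divisible by $j$. Lemma~\ref{lemma:scales} takes care of the other levels. So $t$ is conformal.

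Conversely, suppose that $\cF$ is flexible. Normalize the maps $h_t$ so that $0\in h_t(t)\subseteq\frac12D$. Let $A_t$ be the area of $h_t(t^\circ)$, and take the similarities from Definition~\ref{def:flexible}. Condition 1 holds when $j$ is large. Suppose that $s$ and $u$ share an edge not in $\partial t$. Then the manner of gluing determines the values of $g_s^{-1}g_u$ along a nonconstant curve, and also whether it preserves orientation. So it determines $g_s^{-1}g_u$. The tiles of $\St^2(s)$ are connected through such edges, and this gives condition 2. Since $h_t$ is injective on $t^\circ$, condition 3 holds when $n$ is large.
\end{proof}

\begin{thm}\label{thm:algorithm}
There is an algorithm which takes as input a finite subdivision rule with bounded valence and mesh approaching $0$, and which halts if and only if the rule is conformal.
\end{thm}
\begin{proof}
For $n=J,J+1,\dots$, let $\cC_n$ be the set of tile types listed in the first $n$ steps of the procedure of Lemma~\ref{lemma:list}. Compute $m_n(\cC_n)$, and halt if it is less than $1/K$. If the rule is not conformal, then statement 1 of Theorem~\ref{thm:test} shows that this never happens. If the rule is conformal, then $\cC_n$ is eventually constant and contains every flexible tile type, so statement 2 shows that it does happen.
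\end{proof}

\end{document}
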